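\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newcommand{\beginProof}{\par{\bf Proof: }}
\newcommand{\finProof}{ {\bf Q.E.D.}\par}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\hF}{h_{\rm Fal}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Hom}{{\rm Hom}}
\title{The modular height of C.M. abelian varieties\\ with arbitrary endomorphism rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give an exact formula for the Faltings height of an abelian variety with complex multiplication by an arbitrary order in an abelian C.M. field. It differs from the formula of Colmez for the maximal order by a sum $\sum a_p\log p$, and each $a_p$ is a rational number obtained from two Euclidean divisions of polynomials. The same correction is valid for every C.M. algebra, abelian or not. We determine when it vanishes, bound it from below when it does not, and compute the stable height of the Fermat curves of prime exponent.
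\end{abstract}

\tableofcontents

\section{Introduction}

Consider an abelian variety $A$ of dimension $d$ over $\overline\Q$. Choose a number field $K$ over which it has semi-stable reduction, write $\omega$ for the module of invariant differentials of its N\'eron model, and pick $\alpha\ne0$ in $\det\omega$. We normalise the modular (or Faltings) height as in \cite{KR}:
$$
[K:\Q]\,\hF(A)=\log\#(\det\omega/\cO_K\alpha)-\frac12\sum_{\sigma:K\to\C}\log\Big|\frac1{(2\pi)^d}\int_{A_\sigma(\C)}\alpha\wedge\overline\alpha\Big|.
$$
Every C.M. abelian variety is of the form $A_\Lambda=\C^\Phi/\Phi(\Lambda)$. Here $E$ is a C.M. algebra (a product of C.M. fields) of degree $2d$, $\Phi$ is a type of $E$, and $\Lambda\subseteq\cO_E$ is a subgroup of finite index. We put $h(E,\Phi):=\hF(A_{\cO_E})$. This number is additive in the factors of $E$.

Suppose now that $E\subset\C$ is an abelian C.M. field. For a character $\chi$ of its Galois group, let $f_\chi$ be the conductor, $L(\chi,s)$ the primitive $L$-function, and $\langle\Phi,\chi\rangle:=\frac1{2d}\sum_{\sigma\in\Phi}\overline\chi(\sigma)$.

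\begin{theor}[Colmez \cite{C}, Obus \cite{O}]\label{Col}
If $E$ is abelian, then
$$
h(E,\Phi)=-d\sum_{\chi\ {\rm odd}}|\langle\Phi,\chi\rangle|^2\Big[2\frac{L'(\chi,0)}{L(\chi,0)}+\log f_\chi\Big].
$$
\end{theor}

K\"ohler and Roessler \cite{KR} deduced this identity from their arithmetic fixed point formula, up to an undetermined combination of logarithms of primes. Their theorem, like the one above, requires the whole of $\cO_E$ to act on $A$. Our aim is to remove this hypothesis while keeping the formula exact.

For elliptic curves this was done by Nakkajima and Taguchi \cite{NT}. In higher dimension the closest work is that of Mocz \cite{M}. She introduced Kisin modules into the question, as a means of computing the effect of a given isogeny. She proved a Northcott property in C.M. isogeny classes, and gave formulae for surfaces with cyclic quartic field according to the splitting of $p$. Wilms \cite{W} treated the curves $y^2=x^n-1$, $n$ odd, by means of their semi-stable models. The formula below is uniform in the lattice, the type, the dimension and the prime.

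Let $q$ be an indeterminate and let $c\in\cO_E[q]$ be monic of degree $k$. The remainders of the elements of $\Lambda[q]$ under division by $c$ form a lattice. It contains the group $\Lambda[q]_{<k}$ of elements of degree $<k$, and we denote the index by $J(\Lambda,c)$.

Let $m$ be a multiple of the conductor of $E$ and of every prime dividing $[\cO_E:\Lambda]$. Put $\zeta=e^{2\pi i/m}$ and $r=[\Q(\zeta):\Q]$, and let $\sigma_a(\zeta)=\zeta^a$. The type selects one half of the $m$-th cyclotomic polynomial:
\begin{equation}\label{bcyc}
b(q):=\prod_{a\in(\Z/m)^\times,\ \sigma_a^{-1}|_E\in\Phi}(q-\zeta^a)\ \in\cO_E[q].
\end{equation}
For a prime $p$ we set
\begin{equation}\label{jdef}
b_n:=b(q)\,b(q^p)\cdots b(q^{p^{n-1}}),\qquad j_p(n):=\ord_p\,J(\Lambda,b_n).
\end{equation}

\begin{theor}\label{Main}
If $E$ is abelian, then for every $\Lambda$
$$
\hF(A_\Lambda)=-d\sum_{\chi\ {\rm odd}}|\langle\Phi,\chi\rangle|^2\Big[2\frac{L'(\chi,0)}{L(\chi,0)}+\log f_\chi\Big]+\sum_{p|m}a_p\log p,
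$$
where
$$
a_p=\frac{p-1}{r}\cdot\frac{j_p(n+f)-j_p(n)}{p^{n+f}-p^n}.
$$
Here $f$ is the residue degree of $p$ in $\Q(\zeta)$, $N\ge1$ is such that $p^N$ kills the $p$-part of $\cO_E/\Lambda$, and $n$ is any integer with $p^n\ge rp^{5dN}$.
\end{theor}

This determines the exact range of validity of Colmez's formula.

\begin{theor}\label{Gap}
We have $a_p=0$ if the coefficients of $b$ preserve $\Lambda\otimes\Z_p$, and $a_p\ge\frac{p-1}{r(p+1)}$ otherwise. Hence $\hF(A_\Lambda)\ge h(E,\Phi)$, with equality if and only if the coefficients of $b$ are endomorphisms of $A_\Lambda$.
\end{theor}

The bare inequality can also be extracted from R\'emond's parallelogram inequality \cite{Re}. Equality does occur for simple varieties with non-maximal endomorphism ring, as we shall see in section 5. In the following application the order is far from maximal.

\begin{theor}\label{Fermat}
For a prime $p\ge5$, the modular height of the Jacobian of the curve $X^p+Y^p=1$ is
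$$
3\sum_{a=1}^{p-1}\Big(a-\frac p2\Big)\log\Gamma\Big(\frac ap\Big)+\frac{(p-1)(p-2)(4p-3)}{24p}\log p.
$$
\end{theor}

We shall in fact compute $\hF(A_\Lambda)-h(E,\Phi)$ for every C.M. algebra (Theorem \ref{General}), and hence compare any two isogenous C.M. abelian varieties. We use Theorem \ref{Col} as it stands. We do not evaluate $h(E,\Phi)$ for non-abelian $E$, which is the subject of Colmez's conjecture.

Two ingredients of the proof are not ours. One is the computation of height differences by Frobenius modules \cite{M}. The other is the description of the module of a C.M. $p$-divisible group by a reflex norm, for which see \cite{M} and \cite{An}; we prove the version needed in Lemma \ref{Period}. We add a polynomial approximation of the $p$-adic period, and show that the resulting error is periodic. It therefore cancels in the difference $j_p(n+f)-j_p(n)$.

Section 2 recalls what we need from $p$-adic Hodge theory. Section 3 defines $b$ in general and proves the estimate behind Theorem \ref{Gap}. Section 4 computes the contribution of one place. Section 5 sums these contributions, and section 6 treats the Fermat curves.

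\section{The prismatic cohomology of an abelian scheme}

Fix a prime $p$ and let $v$ be the valuation of $\C_p$ with $v(p)=1$. Let $O^\flat$ be the tilt of $\cO_{\C_p}$. Its fraction field $C^\flat$ is algebraically closed, and its valuation is again written $v$. For $x\in\cO_{\C_p}$, a choice of compatible $p$-power roots gives $x^\flat\in O^\flat$.

Let $W=W(O^\flat)$, with its bijective Frobenius $\varphi$. Fontaine's map $\vartheta:W\to\cO_{\C_p}$ sends $[x^\flat]$ to $x$, and its kernel is generated by $p-[p^\flat]$. We regard $\cO_{\C_p}$-modules as $W$-modules through $\vartheta$.

\begin{theor}[{\cite[Th. 1.8]{BMS}, \cite[Th. 1.8]{BS}, \cite[Sec. 4.5]{ALB}}]\label{Prism}
There is an additive contravariant functor $X\mapsto M(X)$ from abelian schemes over $\cO_{\C_p}$ to finite free $W$-modules with a $\varphi$-semilinear endomorphism $\varphi$. It comes with functorial isomorphisms
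\begin{description}
\item[(a)] $M(X)/\varphi M(X)\simeq\omega_X:=H^0(X,\Omega^1)$;
\item[(b)] $M(X)\otimes_WW(C^\flat)\simeq H(X)\otimes_{\Z_p}W(C^\flat)$, compatible with $\varphi$, where $H(X):=H^1_{\text{\rm\'et}}(X_{\C_p},\Z_p)$.
\end{description}
\end{theor}

The module $M(X)$ is the first prismatic cohomology group of $X$ relative to $(W,\ker\vartheta)$. In (a) a generator of $\ker\vartheta$ has been fixed.

\begin{lemma}\label{Sat}
Under {\rm(b)} we have $M(X)\subseteq H(X)\otimes W$. If $X\to X'$ is an isogeny, then $M(X')=M(X)\cap(H(X')\otimes W)$.
\end{lemma}
\beginProof
Fix a basis of $H(X)$. For each $i$, the $i$-th Witt components of the coordinates of the elements of $M(X)$ are bounded, since $M(X)$ is finitely generated. They are also stable under $p$-th powers, so they lie in $O^\flat$.

An element of the intersection lies in $M(X')[1/p]$ and in $M(X')\otimes W(C^\flat)$. Since $M(X')$ is free and $W[1/p]\cap W(C^\flat)=W$, it lies in $M(X')$. The other inclusion is clear.
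\finProof

The rings $W_k(O^\flat)$ are coherent \cite[Prop. 3.24]{BMS}. So the finitely presented $W$-modules killed by powers of $p$ and of $[p^\flat]$ form an abelian category. Each of them has a finite filtration with quotients $O^\flat/x_i$, and $\lambda:=\sum v(x_i)$ is a well-defined additive length. It has the following properties:
\begin{itemize}
\item $\lambda(\cO_{\C_p}/x)=v(x)$;
\item a $\varphi$-semilinear bijection $Q\to Q'$ gives $\lambda(Q')=p\lambda(Q)$;
\item if $\lambda(Q)\le k\in\Z$, then $[p^\flat]^k$ kills $Q$.
\end{itemize}

\section{Reflex polynomials}

From now on $E$ is any C.M. algebra. We put
$$
\cO=\cO_E\otimes\Z_p,\qquad\Lambda_p=\Lambda\otimes\Z_p,\qquad\ell=\ord_p[\cO_E:\Lambda].
$$
Let $E^*$ be the reflex field, that is, the fixed field of the stabiliser of $\Phi$. An algebraic integer $\theta$ with minimal polynomial $P$ will be called {\it adapted to $p$} if $E^*\subseteq\Q(\theta)$ and $P(\theta^p)/p$ is a unit at every prime above $p$.

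\begin{lemma}\label{Adapt}
Adapted integers exist. If $p\ge[E^*:\Q]$, there is one of degree $[E^*:\Q]$. If $p|m$ and $E^*\subseteq\Q(\mu_m)$, then $e^{2\pi i/m}$ is adapted.
\end{lemma}
\beginProof
Let $L\supseteq E^*$ be a number field such that the residue fields at the primes $\mathfrak p|p$ have generators $x_{\mathfrak p}$ with pairwise distinct minimal polynomials over $\F_p$. If $p\ge[E^*:\Q]$, then $L=E^*$ will do, since there are at least $p/k$ monic irreducible polynomials of each degree $k$. In general, take the compositum of $E^*$ with a field of large degree in which $p$ is inert. It has at most $[E^*:\Q]$ primes above $p$, all of large residue degree.

Choose $\theta\in\cO_L$ such that $\theta-[x_{\mathfrak p}]$ is a uniformiser at each $\mathfrak p$, where $[x_{\mathfrak p}]$ is the Teichm\"uller lift. The characteristic polynomial of $\theta$ is a product of Eisenstein polynomials in the variables $q-[x]$, with $x$ running once through the conjugates of the $x_{\mathfrak p}$. It is separable, so $L=\Q(\theta)$. Evaluate it at $\theta^p$ in $L_{\mathfrak p}$. The factor with $x=x_{\mathfrak p}^p$ has valuation $1$, because $\theta^p-[x_{\mathfrak p}]^p\in\mathfrak p^2$. The other factors are units.

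Finally let $\theta=e^{2\pi i/m}$ and $a=\ord_pm\geq1$. As $\theta'$ runs through the roots of $P$, the factor $1-\theta'/\theta^p$ is a unit above $p$ unless $\theta'/\theta^p$ has $p$-power order. The quotients of $p$-power order are exactly the primitive $p^a$-th roots of unity, and they contribute $p$.
\finProof

Fix an adapted $\theta$ and let $r=\deg P$. Each root $\theta'=\gamma\theta$ of $P$, with $\gamma\in{\rm Gal}(\overline\Q|\Q)$, determines a type $\Phi_{\theta'}:=\gamma\Phi$. We define the {\it reflex polynomial} $b\in\cO_E[q]$ by the Galois-equivariant conditions
$$
\sigma(b)=\prod_{\theta':\ \sigma\in\Phi_{\theta'}}(q-\theta')\qquad(\sigma\in\Hom(E,\overline\Q)).
$$
It is the reflex norm of $q-\theta$, and it specialises to (\ref{bcyc}). It is monic of degree $r/2$ and satisfies
\begin{equation}\label{norm}
b\overline b=P,\qquad N_{E|\Q}(b)=P^d,\qquad\sigma(b)(\theta)=0\quad(\sigma\in\Phi).
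\end{equation}
Define $b_n$ and $j_p(n)$ by (\ref{jdef}), and put
$$
Q_n:=\cO[q]/(\Lambda_p[q]+b_n\cO[q]),\qquad D_n:=\ord_p\#Q_n.
$$
The $\Z[q]$-module $Q_n$ is finite and is killed by a power of $P$, because $b_n\overline b_n$ is a power of $P$ modulo $p$. Division by $b_n$ identifies $\cO[q]/b_n$ with the polynomials of degree $<\deg b_n$. Hence
\begin{equation}\label{jD}
j_p(n)=\ell\deg b_n-D_n=\frac{r\ell(p^n-1)}{2(p-1)}-D_n.
\end{equation}

The next lemma is an inequality of Liouville type. Its proof follows the state space method for group codes \cite{FT}.

\begin{lemma}\label{Liou}
If $j_p(n)+j_p(n+1)<p^n$ for some $n\geq 1$, then the coefficients of $b$ preserve $\Lambda_p$.
\end{lemma}
\beginProof
Put $x=1/q$, $j=j_p(n)$ and $j'=j_p(n+1)$. In $\cO((x))=\cO[q]\oplus x\cO[[x]]$ consider the closed $\Z_p((x))$-submodules
$$
\cB=b_n^{-1}\Lambda_p((x)),\qquad\cB'=b_{n+1}^{-1}\Lambda_p((x)).
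$$
In any given degree, the leading coefficients of their elements make up $\Lambda_p$. Let
$$
\Sigma:=\cB/\big((\cB\cap\cO[q])+(\cB\cap x\cO[[x]])\big).
$$
Multiplication by $b_n$ identifies $\Sigma$ with the quotient of $\Lambda_p[q]$ by the multiples of $b_n$ and the elements of degree $<\deg b_n$. So $\Sigma$ has length $j$. The analogous module $\Sigma'$ has length $j'$.

Filter $\Sigma$ by the degree in $q$. The graded pieces are $\Lambda_p/I_i$ for $i\ge0$, where $I_i$ consists of the coefficients of $q^i$ in the elements of $\cB\cap\cO[q]$ of degree $\le i$. The $I_i$ increase, so $I_j=\Lambda_p$. By successive approximation, $\cB$ is generated over $\Z_p((x))$ by polynomials in $q$ of degree $\le j$.

For $i\ge1$ let $U_i:=(\cB'+\cO[q])\cap x^i\cO[[x]]$, and let $I'_i\supseteq\Lambda_p$ consist of the coefficients of $x^i$ in its elements. Projection to $x\cO[[x]]$ gives $\Sigma'\simeq U_1/(\cB'\cap U_1)$. The images of the $U_i$ filter this module, with graded pieces $I'_i/\Lambda_p$. Multiplication by $q$ shows that the $I'_i$ decrease, so $I'_i=\Lambda_p$ for $i>j'$. Since $\cB'$ is closed, $U_{j'+1}\subseteq\cB'$.

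Write $b(q^{p^n})=q^ks$ with $s\in1+x^{p^n}\cO[x]$. Let $y\in\cB$ be a polynomial in $q$ of degree $\le j$. Then $y/s\in\cB'$ and $y-y/s\in U_{p^n-j}\subseteq\cB'$, so $y\in\cB'$. Thus $\cB\subseteq\cB'$, which means that $b(q^{p^n})$ preserves $\Lambda_p((x))$.
\finProof

\section{The contribution of one place}

Let $X\to X'$ be an isogeny of abelian schemes of dimension $d$ over $\cO_{\C_p}$, and let $\eta\in\cO_{\C_p}$ be a root of $P$. We assume that:
\begin{itemize}
\item $\cO_E$ acts on $X$, and $H(X)=\cO$ as an $\cO$-module;
\item $H(X')=\Lambda_p$ inside $H(X)$;
\item $b(\eta)\in\cO_E\otimes\cO_{\C_p}$ annihilates $\omega_X$.
\end{itemize}
We wish to compute $\delta:=\lambda(\omega_X/\omega_{X'})$.

Make $W$ a $\Z[q]$-algebra by $q\mapsto[\eta^\flat]$. Then $\varphi(q)=q^p$. We let $\varphi$ act trivially on $\cO$, so that $b_n=b\,\varphi(b)\cdots\varphi^{n-1}(b)$ in $\cO\otimes W$.

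The image $\xi$ of $P$ in $W$ generates $\ker\vartheta$. Indeed $\xi=(p-[p^\flat])a$ for some $a\in W$. Applying $\vartheta\varphi$ gives $P(\eta^p)=(p-p^p)\vartheta\varphi(a)$, and $v(P(\eta^p))=1$, so $a$ is a unit.

Let $g$ be the irreducible factor of $P$ modulo $p$ that vanishes at the residue of $\eta$, and let $e$ be its multiplicity. Since $\xi$ modulo $p$ has valuation $1$, we have $v(g(\eta^\flat))=1/e$.

\begin{lemma}\label{Period}
There is an element $t\in\cO\otimes W$, invertible in $\cO\otimes W(C^\flat)$, such that $M(X)=t(\cO\otimes W)$ and $\varphi(t)=bt$.
\end{lemma}
\beginProof
Write $M=M(X)$. By Theorem \ref{Prism}(a), $bM\subseteq\varphi M$, and the inclusion $\varphi M\subseteq M$ of free modules has determinant ideal $(\xi^d)$. By (b) and (\ref{norm}), the determinant of $b$ on $M$ is also $\xi^d$. Hence $bM=\varphi M$.

So $\varphi':=b^{-1}\varphi$ is a semilinear bijection of $M$ that commutes with $\cO$. As $O^\flat$ is perfect and strictly henselian, $M=T\otimes_{\Z_p}W$ with $T=M^{\varphi'=1}$ \cite[Prop. 4.1.1]{Ka}. The module $T$ is torsion-free over $\cO$, which is a product of discrete valuation rings. By (b) it is free of rank one. Let $t$ be a generator, and apply Lemma \ref{Sat}.
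\finProof

Choose $N\ge1$ with $p^N\cO\subseteq\Lambda_p$. Put
$$
R=\cO\otimes W_N(O^\flat),\qquad V=(\cO/\Lambda_p)\otimes W,
$$
and let $\rho:R\to V$ be the projection. The image of $t$ in $R$ is not a zero divisor.

\begin{prop}\label{Local}
We have $\delta=(p-1)\lambda(V/\rho(tR))$. For every $n\geq1$,
$$
\frac{p^n\delta}{p-1}=\lambda(Q_n\otimes_{\Z[q]}W)+\epsilon_n,\qquad\text{where }\ 0\le\epsilon_n\le\frac{dN}{p-1}.
$$
\end{prop}
\beginProof
By Lemmata \ref{Sat} and \ref{Period}, $M(X)/M(X')=\rho(tR)$. Therefore
$$
\omega_X/\omega_{X'}\simeq M(X)/(M(X')+\varphi M(X))\simeq\rho(tR)/\rho(\varphi(t)R).
$$
Since $\varphi^n$ is bijective on $R$ and on $V$, we have
$$
\lambda(V/\rho(\varphi^n(t)R))=p^n\lambda(V/\rho(tR)).
$$
The case $n=1$ gives the first assertion.

Now $\varphi^n(t)=b_nt$ and $V/\rho(b_nR)=Q_n\otimes W$. So the second identity holds with
$$
\epsilon_n=\lambda\big(\rho(b_nR)/\rho(b_ntR)\big)\le\lambda(R/tR).
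$$
Finally, $(p-1)\lambda(R/tR)=\lambda(tR/btR)=\lambda(\omega_X/p^N)=dN$.
\finProof

\begin{prop}\label{Per}
If $\deg g$ divides $f$ and $p^n\ge rp^{5dN}$, then $\epsilon_{n+f}=\epsilon_n$.
\end{prop}
\beginProof
Since $\lambda(R/tR)\le dN$, we can write $z:=[p^\flat]^{dN}=tt'$ with $t'\in R$. Let
$$
Z_n:=\{y\in R:\rho(\varphi^n(t)y)=0\}=\varphi^n(Z_0).
$$
Multiplication by $z$ is injective on $V$. It takes $\rho(b_nR)$ to $\rho(\varphi^n(t)t'R)$, and $\rho(b_ntR)$ to $\rho(\varphi^n(t)zR)$. Hence
$$
\epsilon_n=\lambda\big((Z_n+t'R)/(Z_n+zR)\big).
$$
It is thus enough to show that $Z_{n+f}+zR$ is the product of $Z_n+zR$ by a unit of $R$. We shall do so by finding a field of definition for $Z_0$.

Fix a basis of $\cO$ adapted to $\Lambda_p$. By the components of an element of $R$ we mean the Witt components of its coordinates. The condition $\rho(y)=0$ says that certain components of $y$ vanish.

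Let $F$ be the closure of $\F_p(\eta^\flat)$ in $C^\flat$. It is a local field with value group $\frac1e\Z$ and residue degree $\deg g$, and $b$ is a unit of $\cO\otimes W_N(F)$. The solutions of $\varphi(y)=by$ in $\cO\otimes W_N(C^\flat)$ form the finite set $(\cO/p^N)t$. So the components of $t$ generate a finite normal extension $F'$ of $F$. The identity $t=b^{-1}\varphi(t)$ gives $F'=F\cdot F'^p$, so this extension is Galois. Writing $\gamma t=\chi(\gamma)t$ embeds its Galois group in $(\cO/p^N)^\times$. In particular $[F':F]<p^{2dN}$.

Let $F''=F'^{\,1/p^{N-1}}$, with ring of integers $k[[w]]$. Then
$$
v(w)\ge r^{-1}p^{-2dN-N+1}.
$$
Let $S\subseteq W_N(k[[w]])$ be the ring of power series in $[w]$ over $W_N(k)$. The map $S\to W_N(O^\flat)$ is flat, because both rings are flat over $\Z/p^N$ and the map is flat modulo $p$. If $\tilde x\in S$ lifts $x\in k[[w]]$, then
$$
p^i\tilde x^{\,p^{N-1-i}}=p^i[x]^{p^{N-1-i}}\qquad(0\le i<N).
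$$
Hence $S$ contains $W_N(\cO_{F'})$, and $t\in\cO\otimes S$. By flatness, $Z_0$ is generated over $W$ by
$$
Z'':=Z_0\cap(\cO\otimes W_N(k[[w]])).
$$

Choose $\gamma\in{\rm Gal}(F'|F)$ inducing $x\mapsto x^{p^f}$ on $k$, and extend it to $F''$. Applying $\gamma$ to the condition $\rho(ty)=0$ gives $\gamma Z''=\chi(\gamma)^{-1}Z''$.

For $y\in Z''$, the components of $\varphi^f(y)-\gamma(y)$ are divisible by $w$. So those of $\varphi^{n+f}(y)-\varphi^n(\gamma y)$ are divisible by $w^{p^n}$. This element therefore lies in $zR$ once $p^nv(w)\ge dNp^{N-1}$. Our bound on $n$ ensures this, since $dN\,p^{2dN+2N-2}\le p^{5dN}$. We conclude that $Z_{n+f}+zR=\chi(\gamma)^{-1}(Z_n+zR)$.
\finProof

\section{Application to the modular height}

\begin{theor}\label{General}
Let $E$ be any C.M. algebra, $\Phi$ a type of $E$, and $\Lambda\subseteq\cO_E$ a subgroup of finite index. Then
$$
\hF(A_\Lambda)=h(E,\Phi)+\sum_{p\,|\,[\cO_E:\Lambda]}a_p\log p,
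$$
with rational numbers $a_p$ determined as follows. Let $\theta$ be adapted to $p$, with minimal polynomial $P$ of degree $r$. Let $f$ be a common multiple of the degrees of the irreducible factors of $P$ modulo $p$, and let $N\geq1$ satisfy $p^N\cO\subseteq\Lambda_p$. Then
\begin{description}
\item[(a)] $\displaystyle\Big|a_p-\frac{p-1}{r}\cdot\frac{j_p(n)}{p^n}\Big|\le\frac{dN}{p^n}$ for all $n\geq1$;
\item[(b)] $\displaystyle a_p=\frac{p-1}{r}\cdot\frac{j_p(n+f)-j_p(n)}{p^{n+f}-p^n}$ whenever $p^n\ge rp^{5dN}$;
\item[(c)] $a_p=0$ if the coefficients of $b$ preserve $\Lambda_p$, and $a_p\ge\frac{p-1}{r(p+1)}$ otherwise.
\end{description}
\end{theor}
\beginProof
Let $B_\Lambda$ be the dual of the complex conjugate of $A_\Lambda$. Then $H^1(B_\Lambda(\C),\Z)=\Lambda$, and $H^{1,0}$ is the sum of the eigenspaces indexed by $\Phi$. The height is invariant under conjugation, and under duality by \cite[Cor. 2.1.3]{Ra}. So $\hF(B_\Lambda)=\hF(A_\Lambda)$.

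The inclusion $\Lambda\subseteq\cO_E$ is induced by an isogeny $B_{\cO_E}\to B_\Lambda$ of degree $[\cO_E:\Lambda]$. Choose a number field $K\subset\C$, containing the chosen integers $\theta$, over which this isogeny and the action of $\cO_E$ are defined. By \cite{ST} we may assume good reduction everywhere. Faltings's isogeny formula \cite[Lemma 5]{F} reads
$$
\hF(B_\Lambda)-\hF(B_{\cO_E})=\frac12\log[\cO_E:\Lambda]-\frac1{[K:\Q]}\log\#(\omega_{\cO_E}/\omega_\Lambda),
$$
where $\omega_{\cO_E}$ and $\omega_\Lambda$ are the modules of invariant differentials over $\cO_K$. Only primes dividing $[\cO_E:\Lambda]$ occur on the right.

By (\ref{norm}), $b(\theta)$ annihilates $\omega_{\cO_E}$. Base change along an embedding $\iota:K\to\C_p$ therefore puts us in the situation of section 4, with $\eta=\iota\theta$. Denote averages over $\iota$ by a bar. The coefficient of $\log p$ above is then
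\begin{equation}\label{ap}
a_p=\ell/2-\overline\delta.
\end{equation}

We next average $\lambda(Q_n\otimes W)$. The composition factors of $Q_n$ are of the form $\F_p[q]/g'$, with $g'$ an irreducible factor of $P$ modulo $p$. They have no higher Tor with $W$, since $p$ is not a zero divisor in $W$ and $g'(\eta^\flat)\ne0$. In the notation of section 4, such a factor contributes $1/e$ to $\lambda(Q_n\otimes W)$ if $g'=g$, and $0$ otherwise. Exactly $e\deg g$ of the $r$ roots of $P$ reduce to roots of $g$. So the average is $D_n/r$.

Combining this with Proposition \ref{Local}, (\ref{jD}) and (\ref{ap}), we obtain
$$
\frac{p-1}{r}\,j_p(n)=a_pp^n-\frac\ell2+(p-1)\overline\epsilon_n.
$$
Both $\ell/2$ and $(p-1)\overline\epsilon_n$ lie in $[0,dN]$, which proves (a). Proposition \ref{Per} gives (b).

If the coefficients of $b$ preserve $\Lambda_p$, then division by $b_n$ does not leave $\Lambda_p[q]$. So $j_p(n)=0$ for all $n$, and $a_p=0$. Otherwise Lemma \ref{Liou} gives $j_p(n)+j_p(n+1)\ge p^n$ for all $n$, and (c) follows from (a) as $n\to\infty$.
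\finProof

\begin{cor}\label{MainCor}
Theorems \ref{Main} and \ref{Gap} hold. They also hold for a product of abelian C.M. fields, if the sum over characters is replaced by the sum of the $h(E_i,\Phi_i)$ and (\ref{bcyc}) is read factor by factor.
\end{cor}
\beginProof
By Lemma \ref{Adapt} we may take $\theta=e^{2\pi i/m}$ for all $p|m$. If $p\nmid[\cO_E:\Lambda]$, then $j_p$ vanishes identically. Now combine Theorems \ref{General} and \ref{Col}.
\finProof

The corollary covers every C.M. abelian variety whose simple factors have abelian C.M. fields. At unramified primes of exponent one the correction has a closed form.

\begin{prop}\label{Unr}
Suppose that $p$ is unramified in $E$ and that $p\cO\subseteq\Lambda_p$. Let $x_1,\dots,x_{2d-\ell}$ be a basis of $\Lambda_p/p\cO$. Call a subset $I\subseteq\Hom(E,\C_p)$ of cardinality $\ell$ admissible if the matrix $(\sigma(x_i))_{\sigma\notin I,\,i}$ is invertible over $\overline\F_p$. Then $\ell/2-a_p$ is the average of
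$$
(p-1)\min_{I\ {\rm admissible}}\ \sum_{k\ge1}p^{-k}\,\#({\rm Frob}^kI\cap\Psi)
$$
over the types $\Psi=\iota\Phi$ obtained from the embeddings $\iota:\overline\Q\to\C_p$.
\end{prop}
\beginProof
Take $N=1$. Then $R=\prod_\sigma O^\flat$ and $\varphi(y)_{{\rm Frob}\,\sigma}=y_\sigma^p$. Since $R/bR\simeq\omega_X/p$, the valuation $v(b_\sigma)$ is $1$ for $\sigma\in\Psi$ and $0$ otherwise. The equation $\varphi(t)=bt$ now gives
$$
v(t_\sigma)=\sum_{k\ge1,\ {\rm Frob}^k\sigma\in\Psi}p^{-k}.
$$
Up to units, the non-zero maximal minors of $\rho\circ t$ are the products $\prod_{\sigma\in I}t_\sigma$ with $I$ admissible. Their least valuation is $\lambda(V/\rho(tR))$. Apply Proposition \ref{Local} and (\ref{ap}).
\finProof

{\bf Example 1.} Let $E$ be imaginary quadratic, $p$ inert and $\Lambda=\Z+p\cO_E$. The proposition gives $a_p=\frac12-\frac1{p+1}$, in agreement with \cite{NT}. We may take $r=2$ by Lemma \ref{Adapt}. So the lower bound in Theorem \ref{General}(c) is attained for every $p$.

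{\bf Example 2.} Let $E=\Q(\zeta)$ with $\zeta=e^{2\pi i/p}$ and $p$ odd, and let $\Lambda=\Z+(\zeta-1)^2\cO_E$. View $\Phi$ as a subset of $\F_p^\times$, and put $s=\sum_{k\in\Phi}k^{-1}\in\F_p$ and $u=q-1$. Modulo $p$ and $(\zeta-1)^2$ we have
$$
b_n=u^{\deg b_n}\Big(1-s(\zeta-1)\sum_{i<n}u^{-p^i}\Big).
$$
If $s\ne0$, then $D_n=\deg b_n-p^{n-1}$ and $a_p=1/p$. If $s=0$, then $a_p=0$.

The second case occurs for $p=17$ and $\Phi^{-1}=\{-1,2,3,\dots,8\}$. This type is primitive, since every non-trivial subgroup of $\F_{17}^\times$ contains $-1$. We obtain a simple abelian variety with non-maximal endomorphism ring whose height is given by Colmez's formula.

{\bf Remark.} Theorem \ref{General} gives an absolute formula for every pair $(E,\Phi)$ for which Colmez's conjecture is known. By the averaged formula of \cite{AGHM} and \cite{YZ}, it also gives $\sum_\Phi\hF(A_\Lambda)$ unconditionally, for every C.M. field and every lattice.

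\section{The modular height of Fermat curves}

Let $p\ge5$, $\zeta=e^{2\pi i/p}$ and $S=\F_p\setminus\{0,1\}$. Write $\langle k\rangle\in[0,p)$ for the representative of $k\in\F_p$.

The group $\mu_p\times\mu_p$ acts on the curve $X^p+Y^p=1$. The first integral homology group is a cyclic module over the group ring, by Rohrlich's appendix to \cite{G}. The forms $X^{a-1}Y^{a'-p}dX$ with $a,a'\ge1$ and $a+a'<p$ are an eigenbasis of the regular differentials.

The Jacobian is therefore $A_\Lambda$, where $E=\Q(\zeta)^S$ and $\Lambda$ is the subring generated by $(\zeta^s)_s$ and $(\zeta^{1-s})_s$. The type $\Phi_s\subset\F_p^\times$ of the factor $s$ has characteristic function
$$
k\mapsto2-\big(\langle ks\rangle+\langle k(1-s)\rangle+\langle-k\rangle\big)/p.
$$
For a non-trivial character $\chi$ of $\F_p^\times$, complex or $p$-adic, it follows that
\begin{equation}\label{Stick}
\sum_{k\in\Phi_s}\chi^{-1}(k)=-\big(\chi(s)+\chi(1-s)+\chi(-1)\big)\cdot\frac1p\sum_{k=1}^{p-1}k\chi^{-1}(k).
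\end{equation}
Being a quotient of the group ring, $\Lambda$ is maximal away from $p$.

\begin{prop}\label{FermatLocal}
For this lattice, $a_p=\dfrac{(p-1)(p-2)(p-3)}{24p}$.
\end{prop}
\beginProof
Let $\cF$ be the ring of functions $S\to\F_p$, and let $\cF_k$ be the subspace given by polynomials of degree $\le k$. With the truncated exponential and logarithm,
$$
\cO/p=\cF[y]/(y^{p-1}),\qquad\zeta=\exp y.
$$
The image $\overline\Lambda$ of $\Lambda$ is generated by $y$ and $sy$, so $\overline\Lambda=\bigoplus_k\cF_ky^k$.

Since $\cF_k=\cF$ for $k\ge p-3$, we have $(\zeta-1)^{p-3}\cO\subseteq\Lambda_p+(\zeta-1)^{p-1}\cO$. As $\zeta\in\Lambda$, we may iterate this inclusion, and we find $p\cO\subseteq\Lambda_p$. Thus
$$
V_0:=\cO/\Lambda_p=\bigoplus_{k\le p-4}(\cF/\cF_k)y^k,\qquad\ell=\frac{(p-2)(p-3)}2.
$$
We write $\rho$ for the projection to $V_0$.

Take $\theta=\zeta$ and put $u=q-1$. Expand
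$$
\log\Big(1-\frac{e^y-1}u\Big)=\sum_{i=1}^{p-2}\gamma_iy^i,\qquad\gamma_i\in\F_p(q),\quad\gamma_1=-\frac1u.
$$
Then, modulo $p$,
$$
b=u^{(p-1)/2}\exp\Big(\sum_i\gamma_i\psi_iy^i\Big),\qquad\psi_i(s)=\sum_{k\in\Phi_s}k^{-i}.
$$
Apply (\ref{Stick}) to the $i$-th power of the Teichm\"uller character. The sum $\sum k\chi^{-1}(k)$ is congruent to $0$ modulo $p$ for $2\le i\le p-2$, and to $-1$ for $i=1$. Hence $\psi_i\in\cF_i$ for $i\ge2$, while $\psi_1$ is the function defined by the polynomial
$$
\psi(z):=\big(z^p+(1-z)^p-1\big)/p\in\F_p[z].
$$
We obtain
$$
b_n=u^{\deg b_n}\beta_n\exp(-c_n\psi y),\qquad c_n=\sum_{i<n}u^{-p^i},
$$
where $\beta_n$ is a unipotent element of $\overline\Lambda\otimes\F_p(q)$. This element acts on $V_0\otimes\F_p(q)$ with determinant $1$.

Now $D_n$ is the least order at $u=0$ of an $\ell\times\ell$ minor of $\rho\circ b_n$. Use homogeneous bases of $\cO/p$ and $V_0$. Each minor then equals $u^{\ell\deg b_n}c_n^\kappa$ times the corresponding minor of $\rho\circ\exp(-\psi y)$. Here $\kappa$ is the sum of the degrees of the rows minus that of the chosen columns.

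The exponent $\kappa$ is largest when the columns span $\bigoplus_{k<(p-3)/2}\cF y^k$. Its value is then
$$
\kappa=\sum_{k=0}^{p-4}k(p-3-k)-\frac{(p-2)(p-3)(p-5)}8=\frac{(p-1)(p-2)(p-3)}{24}.
$$
If this minor is non-zero, then $j_p(n)=\kappa p^{n-1}$ by (\ref{jD}), and the proposition follows from Theorem \ref{General}(a).

It remains to prove the non-vanishing. Let $\Pi(x)=\prod_{s\in S}(x-s)$. A polynomial $F\in\F_p[x,w]$ of degree $\le p-4$ defines a linear form on $\cO/p$ by
$$
(\phi_s(y))_s\longmapsto\sum_{s\in S}\Pi'(s)^{-1}\big(F(s,\partial_y)\phi_s\big)(0).
$$
This form kills $\overline\Lambda$, because $\sum_ss^i/\Pi'(s)=0$ for $i\le p-4$. It is non-zero if $F\ne0$. By a dimension count, every linear form on $V_0$ arises in this way.

Suppose that the form kills $\exp(-\psi y)\cF y^k$ for all $k<(p-3)/2$. This means that $(\partial_w^kF)(s,-\psi(s))=0$ for these $k$ and all $s\in S$. Choose $G$ of degree $\le p-3$ with $\partial_wG=F$. Adding a polynomial in $x$ of degree $\le p-3$, we may assume that $G(s,-\psi(s))=0$ for all $s\in S$. Then $G$ lies in the ideal
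$$
\big(x-s,\ (w+\psi(s))^{(p-1)/2}\big)\qquad\text{for every }s\in S.
$$
The derivative $\psi'(z)=z^{p-1}-(1-z)^{p-1}$ vanishes on $S$. So $G(z^p,-\psi(z))$ has a zero of order $\ge p-1$ at each point of $S$. Its degree is at most $p(p-3)<(p-1)(p-2)$, so it is zero. Since $\psi'\ne0$, the element $\psi$ has degree $p$ over $\F_p(z^p)$. Hence $G=0$ and $F=0$, as required.
\finProof

{\bf Proof of Theorem \ref{Fermat}:} For odd $\chi$, the sum of $\chi$ over $S$ is $-1$, and the sum of $\chi(s/(1-s))$ is $1$. Hence
$$
\sum_{s\in S}|\chi(s)+\chi(1-s)-1|^2=3p.
$$
Theorem \ref{Col} and (\ref{Stick}) now give
$$
h(E,\Phi)=-\frac{3p}{2(p-1)}\sum_{\chi\ {\rm odd}}\big[2L(\overline\chi,0)L'(\chi,0)+|L(\chi,0)|^2\log p\big].
$$
We insert the classical formulae
$$
L(\chi,0)=-\sum_a\chi(a)\Big(\frac ap-\frac12\Big),\qquad L'(\chi,0)=\sum_a\chi(a)\log\Gamma\Big(\frac ap\Big)-L(\chi,0)\log p,
$$
where $a$ runs from $1$ to $p-1$. Orthogonality of characters and the identity $\sum_a(\frac ap-\frac12)^2=\frac{(p-1)(p-2)}{12p}$ yield
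$$
h(E,\Phi)=3\sum_{a=1}^{p-1}\Big(a-\frac p2\Big)\log\Gamma\Big(\frac ap\Big)+\frac{(p-1)(p-2)}8\log p.
$$
Adding $a_p\log p$ from Proposition \ref{FermatLocal} gives the stated value.
\finProof

\end{document}
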